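\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}

\title{The coloring game on random bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of magnitude of the game chromatic number of the
random bipartite graph $B(n,p)$. If $np\to\infty$ and $p$ is bounded away
from $1$, then almost surely it lies between
$(\frac12-o(1))\,n/\log_b np$ and $(1+o(1))\,n/\log_b np$, where
$b=1/(1-p)$. This proves a conjecture of Bohman, Frieze and Sudakov, whose
lower bound was smaller by a factor of order $\log n$. In the proof Breaker
plays at random, and the resulting thinning of Maker's options takes the
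place of extra moves.
\end{abstract}

\section{Introduction}

\paragraph{The coloring game.}
Given a graph $G$ and $k$ colors, Maker and Breaker take turns coloring one
uncolored vertex, and Maker starts. A color is \emph{available} at a vertex
if no neighbor has it, and only available colors may be used. Breaker wins
as soon as an uncolored vertex has no available color. Maker wins if all
vertices get colored. The \emph{game chromatic number} $\chi_g(G)$ is the
least $k$ for which Maker has a winning strategy.

The game was introduced by Brams (see \cite{ga}) and by Bodlaender
\cite{bod}. Four colors suffice on a forest \cite{fkkt}, but no constant
suffices on bipartite graphs. On $K_{n,n}$ minus a perfect matching, Breaker
wins with fewer than $n$ colors by repeating each color of Maker at the
matched vertex. This strategy depends on the symmetry of the graph, and one
would like to know what happens on a typical bipartite graph.

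\paragraph{Playing on a random board.}
Let $B(n,p)$ have two sides $V$ and $V'$ of size $n$, with each of the $n^2$
possible edges present independently with probability $p$. We assume that
$p\le 1-\eta$ for a constant $\eta>0$, and put $b=1/(1-p)$. A statement holds
\emph{almost surely} (a.s.) if its probability tends to $1$ as $n\to\infty$.

Bohman, Frieze and Sudakov \cite{bfs} proved that $\chi_g(G(n,p))$ has order
$n/\log_b np$ when $np$ exceeds a suitable power of $\log n$. Frieze, Haber
and Lavrov \cite{fhl} studied smaller degrees, and Keusch and Steger
\cite{ks} found the asymptotic value for $p\ge n^{-o(1)}$. For the bipartite
graph it is shown in \cite{bfs} that a.s.
\[
\frac{n}{10\,\log n\,\log_b np}\;\le\;\chi_g(B(n,p))\;\le\;
(2+\eps)\frac{n}{\log_b np},
\]
where the lower bound needs $np\ge2$ and the upper bound needs
$np\ge(\log n)^{C(\eps)}$. To our knowledge these bounds have not been
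improved, even for $p=1/2$. The lower bound is trivial when $np\le\log n$.
Bohman, Frieze and Sudakov conjectured \cite[Section 5]{bfs} that
$n/\log_b np$ is the true order, and named the lower bound as the missing
part. We prove their conjecture.

\begin{theorem}\label{t:main}
For all $\eps,\eta>0$ there is a $d_0$ such that, if $d_0/n\le p\le1-\eta$,
then in the coloring game on $B(n,p)$ a.s.
\begin{itemize}
\item[(i)] Breaker wins for every $k\le(\frac12-\eps)\,n/\log_b np$;
\item[(ii)] Maker wins for every $k\ge(1+\eps)\,n/\log_b np$.
\end{itemize}
\end{theorem}

\begin{corollary}
If $np\to\infty$ and $p\le1-\eta$, then a.s.
$\chi_g(B(n,p))=\Theta(n/\log_b np)$.
\end{corollary}

Part (i) is our main result. Part (ii) supplies the matching order for small
degrees. We do not determine the leading constant.

\paragraph{Thinning in place of extra moves.}
Our use of random thinning loosely echoes the work of Stojakovi\'c and Szab\'o \cite{ss} on
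Maker/Breaker games played on the edges of $G(n,p)$. They showed that
thinning the board at random often helps Breaker as much as giving him extra
moves. In their clique game, which builds on \cite{bl}, Breaker fights
\emph{fans}, that is, many threats with a common core. Such configurations
are controlled by a first moment estimate in the random graph. We borrow the
name for a similar configuration.

Here is an outline, with $L=\log np$. As in \cite{bfs}, Breaker answers each
move in $V$ by a move in $V'$ with the same color. He wants every color to
end up available at only $o(L/p)$ vertices of $V$. The danger is that he runs
out of replies first. A union bound over Maker's possible color classes
guarantees replies only while about $L^2/p$ of them are expected, which is
too early by a factor of $L$. A lead of $O(\log L/p)$ moves in each color
would close the gap, but Maker need not concede any spare move.

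Breaker therefore chooses his replies at random, as in \cite{fhl}. The first
moment does not exclude a single dangerous continuation of a color class,
but it does show that few classes carry a large fan of them. For a typical
color, all dangerous continuations thus rely on one small set of vertices.
The random replies thin this set until too little of it is left. A similar
elimination of a small set, there a union of independent sets, is used for
$G(n,p)$ in \cite{bfs}.

\medskip
Section~\ref{s:tools} contains the estimates on the board, including the fan
lemma. Breaker's strategy is analyzed in Section~\ref{s:breaker} and Maker's
in Section~\ref{s:maker}. We close with two problems in
Section~\ref{s:open}.

\paragraph{Notation.}
Logarithms without a base are natural. Fix $\eta$ and $0<\eps<1/4$, and put
\[
d=np,\qquad L=\log d,\qquad \alpha=\log_b d,\qquad
\kappa(x)=db^{-x},\qquad \gamma=\eta/100 .
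\]
We always assume that $d$ is large in terms of $\eps$ and $\eta$. The symbols
$O(\cdot)$ and $o(\cdot)$ refer to $d\to\infty$. They are uniform in $n$ and
may depend on $\eps$ and $\eta$. Note that $b\le1/\eta$ and
$p\le\log b\le p/\eta$, so $\eta L/p\le\alpha\le L/p$. Each side has at most
$e^{L^2/p}$ subsets of size at most $L/p$, and $L^2/p\ge\log^2n$.

If $X$ and $R$ lie on opposite sides, $R[X]$ is the set of vertices of $R$
with no neighbor in $X$. Thus $V'[X]$ has expected size $\kappa(|X|)/p$.

We use the Chernoff bounds \cite[Section 2.1]{jlr}. A binomial or
hypergeometric variable $\xi$ with mean $\mu$ satisfies
$\Pr[\xi\le\mu-t]\le e^{-t^2/(2\mu)}$ and
$\Pr[\xi\ge\mu+t]\le e^{-t^2/(2\mu+2t/3)}$. A binomial one also satisfies
$\Pr[\xi\ge t]\le(e\mu/t)^t$, which is at most $e^{-t}$ for $t\ge8\mu$.

\section{Non-neighborhoods and fans}\label{s:tools}

Call a vertex \emph{weak} for a set $A$ on the opposite side if it has fewer
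than $(1-\gamma)p|A|$ neighbors in $A$. Call it \emph{ample} for $A$ if it
has at least $(1-\gamma/2)p|A|$ neighbors there. In the random graph, a given
vertex fails to be ample for a given $s$-set with probability at most
$e^{-\gamma^2ps/8}$. In any fixed graph, if $v$ is weak for $A$ and $I$ is a
uniformly random $s$-subset of $A$, then
\begin{equation}\label{e:sample}
\Pr[v\text{ is ample for }I]\le e^{-\gamma^2ps/8}.
\end{equation}
Put $s_0=\lceil(\log L)^2/p\rceil$.

\begin{lemma}\label{l:non}
A.s.\ the following hold for every $X\subseteq V$ with $|X|\le L/p$, and also
with the sides exchanged.
\begin{itemize}
\item[(i)] $|V'[X]|\le(8\kappa(|X|)+L^{2.1})/p$.
\item[(ii)] If $s_0\le s\le L/p$ is an integer and $A\subseteq V\setminus X$
has at least $s$ vertices, then at most
$(16e^{-\gamma^2ps/8}\kappa(|X|)+2L^{2.1})/p$ vertices of $V'[X]$ are weak
for $A$.
\end{itemize}
\end{lemma}

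\begin{proof}
For fixed $X$, part (i) fails with probability at most $e^{-L^{2.1}/p}$. Now
fix also an $s$-set $I\subseteq V\setminus X$. With the same bound on the
failure probability, the number of vertices of $V'[X]$ that are not ample for
$I$ is at most half of the quantity in (ii). There are at most $e^{2L^2/p}$
pairs $(X,I)$, so a.s.\ these estimates all hold. Given $A$,
(\ref{e:sample}) yields an $s$-set $I\subseteq A$ such that at least half of
the vertices of $V'[X]$ that are weak for $A$ are not ample for $I$.
\end{proof}

For $R\subseteq V'$, call $X\subseteq V$ \emph{$R$-scarce} if
$\kappa(|X|)\ge L^{2.2}$ and $|R[X]|<\eps\kappa(|X|)/(2p)$.

\begin{lemma}\label{l:scarce}
Let $H\ge n/L$, and let $\mathcal R$ be a fixed family of at most $e^H$
subsets of $V'$, each of size at least $\eps n$. A.s., for every
$R\in\mathcal R$, any pairwise disjoint $R$-scarce sets $X_1,X_2,\dots$
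satisfy $\sum_i\kappa(|X_i|)/p\le32H/\eps$.
\end{lemma}

\begin{proof}
Write $\mu(X)=\kappa(|X|)/p$. A given $X$ is $R$-scarce with probability at
most $e^{-\eps\mu(X)/8}$, and these events are independent for disjoint sets.
So a given family with $\sum_i\mu(X_i)>32H/\eps$ consists of $R$-scarce sets
with probability at most $e^{-2H}\prod_ie^{-\eps\mu(X_i)/16}$. Summing over
$R$ and over all families gives at most
\[
e^{-H}\prod_{X:\ \kappa(|X|)\ge L^{2.2}}\bigl(1+e^{-\eps\mu(X)/16}\bigr)
\le e^{1-H},
\]
since the product has at most $e^{L^2/p}$ factors.
\end{proof}

Fix a partition $V'=P\cup Q$ with $|Q|=\lceil2\eps n\rceil$. Let $y_1$ and
$y_2$ be the largest integers with $\kappa(y_1)\ge L^4$ and
$\kappa(y_2)\ge L^{1/2}$. Then $y_2\le\alpha$ and $y_2-y_1\le4\log L/p$.

A \emph{scale} is a power of two $K$ with $L^{1/2}/2\le K\le L^{2.2}$. With a
scale $K$ we associate
\[
w=K^{1/3},\qquad h=\lceil w/p\rceil,\qquad m=\lceil L^3\rceil,\qquad
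r=\Bigl\lceil\frac{d}{L^{3.5}K}\Bigr\rceil,\qquad N=rm .
\]
Then $L^{1/7}\le w\le L^{3/4}$ and $e^w\le b^h=e^{O(w)}=d^{o(1)}$. Moreover
$y_1>2h$ and $L^{-1/2}\le NK/d\le2L^{-1/2}$.

\begin{definition}
Fix a scale $K$. A \emph{base} is a pair $(C,Z)$ with $C\subseteq V$,
$|C|\le L/p$, $Z\subseteq P$ and $|Z|=y_1-2h$. A \emph{blade} over this base
is a pair $(X,I)$ of disjoint subsets of $V$ such that
\[
C\subseteq X,\quad |X\setminus C|\le3h,\quad |I|=s_0,\quad
(X\setminus C)\cup I\subseteq V[Z],\quad K\le\kappa(|X|)<2K .
\]
A \emph{fan} is a base together with a sequence of $m$ blades over it. We
write $Q(X,I)$ for the set of vertices of $Q[X]$ that are ample for $I$.
\end{definition}

In the game, $X$ will be a possible future color class of Maker, and
$Q(X,I)$ a set of good replies of Breaker. The point of the next lemma is
that the union bound pays for the base only once per fan.

\begin{lemma}\label{l:fan}
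A.s.\ the following holds for every scale $K$. If $(X_1,I_1),\dots,(X_N,I_N)$
are the blades of $r$ fans, and
\begin{equation}\label{e:spread}
\sum_{j>i}b^{-|X_j\setminus X_i|}\le\frac1{20}\qquad\text{for every }i,
\end{equation}
then $\bigl|\bigcup_iQ(X_i,I_i)\bigr|\ge\eps NK/p$.
\end{lemma}

\begin{proof}
Expose the edges between $V$ and $P$. They determine all fans. By
Lemma~\ref{l:non}(i) we may assume that
\begin{equation}\label{e:window}
|V[Z]|\le9\kappa(y_1-2h)/p=e^{O(w)}/p
\end{equation}
for every base $(C,Z)$. So there are at most $e^{O(wh)}=e^{O(K^{2/3}/p)}$
blades over a base. There are at most $e^{2L^2/p}$ bases. Hence the number of
sequences of $r$ fans is at most
\[
\exp\bigl(2rL^2/p+O(NK^{2/3}/p)\bigr)=\exp\bigl(o(NK/p)\bigr).
\]

Fix such a sequence satisfying (\ref{e:spread}), and expose the edges at $Q$.
A vertex of $Q$ lies in $Q(X_i,I_i)$ with probability at least
$0.9\,b^{-|X_i|}$. It lies in both $Q(X_i,I_i)$ and $Q(X_j,I_j)$ with
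probability at most $b^{-|X_i|}b^{-|X_j\setminus X_i|}$. By Bonferroni's
inequality it lies in the union with probability at least $0.8NK/d$. These
events are independent for different vertices of $Q$, so the size of the
union is binomial with mean at least $1.6\,\eps NK/p$. It is less than
$\eps NK/p$ with probability at most $e^{-\eps NK/(10p)}$. Since
$NK/p\ge n/\sqrt L$, the union bound over sequences and scales finishes the
proof.
\end{proof}

\section{Breaker's win}\label{s:breaker}

Let $\mathcal S$ be the family of subsets of $Q$ of size at most
$nL^{-0.99}$. Then $|\mathcal S|\le\exp(nL^{-0.98})$. In this section we fix a
graph with the properties in Lemmas~\ref{l:non} and~\ref{l:fan}. We also
assume the conclusion of Lemma~\ref{l:scarce} for two families: all subsets of
$V'$ of size at least $\eps n$, with $H=n$, and the sets $Q\setminus S$ for
$S\in\mathcal S$, with $H=nL^{-0.98}$.

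Let $k\le(\frac12-2\eps)n/\alpha$, so that $k=O(d/L)$. Suppose that Maker has
a winning strategy, and let him follow it. We describe a randomized strategy
of Breaker that beats it with positive probability.

\subsection{The strategy}

Breaker plays only in $V'$. For a color $c$, let $X_c$ be the set of vertices
of $V$ with color $c$, and let $Z_c$ be the set of vertices to which Breaker
has given color $c$. Write $x_c=|X_c|$ and $y_c=|Z_c|$. Let $A_c$ be the set
of uncolored vertices of $V$ at which $c$ is available. This set can only
shrink.

Initially every color is \emph{live} and has \emph{lead} $\ell_c=0$. Put
$g=\lceil3\log_bL\rceil$. A turn of Breaker belongs to the \emph{first stage}
if, when it begins, some live color has lead less than $g$. Otherwise it
belongs to the \emph{second stage}. Let $Q^*=Q$ in the first stage and
$Q^*=V'$ in the second. The \emph{admissible} vertices for a live color $c$
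are defined as follows.
\begin{itemize}
\item If $y_c<y_1$, they are the uncolored vertices of $P[X_c]$, or, if there
are none, the uncolored vertices of $Q^*[X_c]$.
\item If $y_c\ge y_1$, they are the uncolored vertices of $Q^*[X_c]$ that are
not weak for $A_c$.
\end{itemize}
A turn of Breaker has three steps.
\begin{enumerate}
\item Every live color with $|A_c|\le L^{0.6}/p$ is declared \emph{finished}.
Every other live color with no admissible vertex is declared \emph{lost}.
These colors are never live again. If no live color remains, Breaker
\emph{stops}, and our analysis ends.
\item If Maker has just used a color in $V$ that is still live, Breaker
chooses that color. Otherwise the move is \emph{free}: he chooses a live
color of smallest lead, and increases its lead by one.
\item He gives the chosen color to a uniformly random admissible vertex.
\end{enumerate}

A live color satisfies $x_c+\ell_c=y_c$ after each move of Breaker, and
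$x_c+\ell_c\le y_c+1$ when his next turn begins. If a free move raises a lead
above $g$, then all later turns are in the second stage. So all leads are at
most $g$ when a turn of the first stage begins, and that stage contains at
most $kg+1$ free moves.

\begin{lemma}\label{l:basic}
We always have $y_c\le y_2$. At the moment when a color $c$ is lost,
\[
\kappa(x_c)\ge L^{1/2}b^{\ell_c}\qquad\text{and}\qquad
|A_c|\le L^{0.1}b^{-\ell_c}\kappa(x_c)/p .
\]
\end{lemma}

\begin{proof}
While $y_c\le y_1$, Lemma~\ref{l:non}(i) gives
$|A_c|\le|V[Z_c]|\le9\kappa(y_c)/p$. Each later move of Breaker in color $c$
multiplies $|A_c|$ by at most $1-(1-\gamma)p\le b^{-1}e^{p/100}$. Since
$y_2-y_1\le4\log L/p$, we get $|A_c|\le L^{0.05}\kappa(y_c)/p$ as long as
$y_c\le y_2$. For $y_c=y_2$ this is less than $L^{0.6}/p$, so the color is
finished at the next turn. Hence a lost color has
$x_c+\ell_c\le y_c+1\le y_2$, and both inequalities follow.
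\end{proof}

In particular Breaker stops after at most $k\alpha$ moves. At that time at
least $n/2$ vertices of $V$ are uncolored. The set $R$ of vertices of $P$ that
are still uncolored has size at least $|P|-2k\alpha-1\ge\eps n$. Let $S$ be
the set of vertices of $Q$ colored by the end of the first stage.

A live color $c$ is \emph{starved} at a turn with $y_c<y_1$ if $P[X_c]$ has
fewer than $\eps\kappa(x_c)/(2p)$ uncolored vertices.

\begin{lemma}\label{l:starved}
Only $O(d/L^4)$ colors are ever starved, and $S\in\mathcal S$.
\end{lemma}

\begin{proof}
When $c$ is starved, $X_c$ is $R$-scarce and $\kappa(x_c)\ge L^4$. Color
classes are disjoint, so Lemma~\ref{l:scarce} with $H=n$ gives the first
claim.

Each move of Maker in $V'$ is followed by a free move or by the stop. So Maker
colors at most $kg+2$ vertices of $S$. Breaker colors at most $y_2-y_1$
vertices of $S$ with a color that is never starved, and at most $\alpha$ with
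any other color. Thus $|S|=O(n\log L/L)$.
\end{proof}

\subsection{Colors lost early}

Call a lost color \emph{late} if it is lost in the first stage and
$\kappa(x_c)<L^{2.2}$ at that moment. Call every other lost color
\emph{early}.

\begin{lemma}\label{l:early}
When Breaker stops, the sum of $|A_c|$ over the early colors is $o(n)$.
\end{lemma}

\begin{proof}
Consider an early color $c$ at the moment it is lost. Put $R^*=Q\setminus S$
if this happens in the first stage, and $R^*=R$ otherwise. Then $R^*$ is an
uncolored subset of $Q^*$. Also $\kappa(x_c)\ge L^{2.2}$; in the second stage
this follows from Lemma~\ref{l:basic}, because $b^{\ell_c}\ge L^3$.

If $y_c<y_1$, then $R^*[X_c]$ is empty. Otherwise all its vertices are weak
for $A_c$, where $|A_c|>L^{0.6}/p\ge s_0$. Lemma~\ref{l:non}(ii) then gives
$|R^*[X_c]|=o(\kappa(x_c)/p)$. In both cases $X_c$ is $R^*$-scarce.

By Lemmas~\ref{l:scarce} and~\ref{l:basic}, the early colors of the first
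stage contribute $O(L^{0.1}\cdot nL^{-0.98})$ to the sum. Those of the second
stage contribute $O(L^{0.1}L^{-3}\cdot n)$.
\end{proof}

\subsection{Colors lost late}

The definitions in this subsection refer to a fixed scale $K$. A color $c$
\emph{enters} when a move of Breaker makes $y_c=y_1-2h$, provided that $c$ has
not been starved so far. The values of $X_c$ and $Z_c$ at that moment form a
base, which we denote by $(C_c,Z_c^0)$. The sets $C_c$ are pairwise disjoint.
We say that $c$ is \emph{halfway} just after the move that makes $y_c=y_1-h$.

A vertex is \emph{crowded} once it belongs to $V[Z_c^0]$ for at least
$\sqrt d$ colors $c$ that have entered. Let $W_c$ be the set of vertices of
$V[Z_c^0]$ that were not crowded just before $c$ entered. Every vertex lies in
at most $\sqrt d+1$ of the sets $W_c$. By (\ref{e:window}), at most
$kd^{0.1}/(p\sqrt d)\le nd^{-0.4}$ vertices ever become crowded. Therefore
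\begin{equation}\label{e:crowd}
\text{at most $d^{0.6}$ colors are given to more than $1/p$ of these
vertices.}
\end{equation}

The set $S$ is not known when a color enters, so we treat all its possible
values at once. For $S'\in\mathcal S$, call a blade $(X,I)$ over
$(C_c,Z_c^0)$ \emph{$S'$-dangerous} if
\[
|Q(X,I)\setminus S'|\le1/p\qquad\text{and}\qquad
|X\setminus(C_c\cup W_c)|\le1/p .
\]
We build a set $Y=Y_c(S')$, starting from $Y=\emptyset$. As long as some
$S'$-dangerous blade satisfies $|X\setminus(C_c\cup Y)|\ge h/2$, select the
first such blade in a fixed order and add $X\setminus C_c$ to $Y$. If $m$
blades get selected, end the process and call $c$ \emph{$S'$-rich}. In every
case $|Y_c(S')|\le3hm$, and $Y_c(S')$ is determined when $c$ enters.

\begin{lemma}\label{l:rich}
For every $S'\in\mathcal S$, fewer than $r$ colors are $S'$-rich.
\end{lemma}

\begin{proof}
Otherwise we have $r$ fans of $S'$-dangerous blades. List the blades color by
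color, in the order of their selection. We verify (\ref{e:spread}) for a blade
$(X_i,I_i)$ of color $c$.

A later blade of the same color has $|X_j\setminus X_i|\ge h/2$. These blades
contribute at most $me^{-w/2}=o(1)$.

Call a color $c'\ne c$ \emph{close} if $|X_i\cap(C_{c'}\cup W_{c'})|>1/p$.
Each vertex lies in at most $\sqrt d+2$ of the sets $C_{c'}\cup W_{c'}$, and
$|X_i|\le L/p$. So at most $2L\sqrt d$ colors are close. Since $C_c$ and
$C_{c'}$ are disjoint, a blade of color $c'$ satisfies
\[
|X_j\setminus X_i|\ge|C_{c'}|-3h\ge|X_j|-6h .
\]
The close colors thus contribute at most
$2L\sqrt d\cdot m\cdot2Kb^{6h}/d=o(1)$.

A blade of any other color has $|X_j\cap X_i|\le2/p$. These blades contribute
at most $N\cdot b^{2/p}\cdot2K/d=O(L^{-1/2})$.

Hence Lemma~\ref{l:fan} applies, and $\eps NK/p\le|S'|+N/p$. This is
impossible, because $NK/p\ge nL^{-1/2}$, $|S'|\le nL^{-0.99}$ and
$K\ge L^{1/2}/2$.
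\end{proof}

The next lemma is the only place where Breaker's randomness is used.

\begin{lemma}\label{l:thin}
With positive probability the following holds for all scales $K$ and all
$S'\in\mathcal S$. At most $3dL^{-0.97}/w^2$ colors $c$ are never starved,
get halfway, and satisfy $|Y_c(S')\cap A_c|\ge h/2$ at that moment.
\end{lemma}

\begin{proof}
Fix $K$ and $S'$. Consider a move of Breaker in a color $c$ that has not been
starved up to and including this turn, with $y_1-2h\le y_c<y_1-h$ before the
move. Call the move \emph{unlucky} if the set $Y'=Y_c(S')\cap A_c$ has at
least $h/2$ vertices and Breaker picks a vertex that is weak for $Y'$.

At such a turn $\kappa(x_c)\ge\kappa(y_1-h)\ge L^4e^w$, and Breaker picks
uniformly among at least $\eps\kappa(x_c)/(2p)$ vertices of $V'[X_c]$. Apply
Lemma~\ref{l:non}(ii) with $s=\lceil h/2\rceil$. It shows that, whatever the
history, the move is unlucky with probability at most
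\[
\frac{16e^{-\gamma^2w/16}\kappa(x_c)+2L^{2.1}}{\eps\kappa(x_c)/2}
\le e^{-\gamma^2w/20}.
\]
Breaker makes at most $n$ moves. With $M=\lceil nL^{-0.97}/w\rceil$, the
probability of $M$ or more unlucky moves is at most
\[
\binom nMe^{-\gamma^2wM/20}\le\bigl(L^2e^{-\gamma^2w/20}\bigr)^M
\le\exp\bigl(-\gamma^2nL^{-0.97}/40\bigr).
\]
There are $O(\log L)$ scales and at most $\exp(nL^{-0.98})$ sets $S'$. So with
positive probability there are fewer than $M$ unlucky moves for every $K$ and
$S'$.

Now let $c$ be a color as in the statement. Breaker makes $h$ moves in color
$c$ after it enters and until it is halfway. During this time $|Y'|$ stays
between $h/2$ and $3hm$. Each of these moves that is not unlucky multiplies
$|Y'|$ by at most $1-p/2$, so there are at most $(2/p)\log(6m)\le h/2$ of
them. Thus $c$ has at least $h/2$ unlucky moves. The number of such colors is
at most $2M/h\le3dL^{-0.97}/w^2$.
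\end{proof}

\begin{lemma}\label{l:late}
If the event in Lemma~\ref{l:thin} occurs, then when Breaker stops, the sum of
$|A_c|$ over the late colors is $o(n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}, every late color has a scale $K$ such that
$K\le\kappa(x_c)<2K$ when it is lost. At that moment $x_c>y_1$, and so
$y_c\ge y_1$. We claim that, for this scale, one of the following holds:
\begin{itemize}
\item[(a)] $c$ is starved at some turn;
\item[(b)] $c$ is one of the colors in (\ref{e:crowd});
\item[(c)] $c$ is $S$-rich;
\item[(d)] $|Y_c(S)\cap A_c|\ge h/2$ when $c$ is halfway.
\end{itemize}
Suppose that none holds, and consider the moment when $c$ is lost. Its lead is
at most $g$, so $|C_c|\ge y_1-2h-g$. As $x_c\le y_2$, we have
$|X_c\setminus C_c|\le3h$. Both $X_c\setminus C_c$ and $A_c$ lie in
$V[Z_c^0]$.

The vertices of $Q[X_c]\setminus S$ are uncolored and not admissible, so they
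are all weak for $A_c$. By Lemma~\ref{l:non}(i) there are at most $9L^{2.2}/p$
of them. By (\ref{e:sample}), some $s_0$-set $I\subseteq A_c$ satisfies
\[
|Q(X_c,I)\setminus S|\le9L^{2.2}e^{-\gamma^2(\log L)^2/8}/p\le1/p .
\]
Since (b) fails, $(X_c,I)$ is an $S$-dangerous blade.

When $c$ was halfway, $X_c$ had at most $y_1-h$ vertices. So more than $h$
vertices joined it afterwards, and all of them belonged to $A_c$ when $c$ was
halfway. Since (d) fails, fewer than $h/2$ of them lie in $Y_c(S)$. Hence
$|X_c\setminus(C_c\cup Y_c(S))|\ge h/2$. Since (c) fails, this contradicts the
construction of $Y_c(S)$, and the claim is proved.

By (\ref{e:crowd}) and Lemmas~\ref{l:starved}, \ref{l:rich}
and~\ref{l:thin}, the number of late colors of scale $K$ is at most
\[
O(d/L^4)+d^{0.6}+r+3dL^{-0.97}K^{-2/3}=O(dL^{-0.97}K^{-2/3}).
\]
Each has $|A_c|\le2L^{0.1}K/p$ by Lemma~\ref{l:basic}, so together they
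contribute $O(nL^{-0.87}K^{1/3})$. Summing over the powers of two
$K\le L^{2.2}$ gives $O(nL^{-0.13})$.
\end{proof}

\begin{theorem}\label{t:breaker}
A.s.\ Breaker wins on $B(n,p)$ for every $k\le(\frac12-2\eps)n/\alpha$.
\end{theorem}

\begin{proof}
The graph a.s.\ has the properties assumed in this section. Suppose that Maker
has a winning strategy, and take a play against it in which the event of
Lemma~\ref{l:thin} occurs. When Breaker stops, the finished colors contribute
at most $kL^{0.6}/p=O(nL^{-0.4})$ to $\sum_c|A_c|$. By Lemmas~\ref{l:early}
and~\ref{l:late}, the whole sum is $o(n)$. But at least $n/2$ vertices of $V$
are uncolored, so one of them has no available color. This is a
contradiction. The game is finite and has perfect information, so Breaker has
a winning strategy.
\end{proof}

\section{Maker's win}\label{s:maker}

In every position, few vertices are short of colors; this observation is from
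\cite{bfs}. Maker's strategy looks further ahead. He colors the vertices that
a short sequence of future moves could leave short of colors. The few that
still become short are handled by a closure argument as in \cite{fhl},
combined with the activation strategy of Kierstead \cite{ki}.

\subsection{Threats}

Let $\lambda$ be the power of two with $L\le\lambda<2L$, and put
\[
x_0=\log_b(d/\lambda^{11}),\qquad f=\lceil d/\lambda^2\rceil,\qquad
k_0=\lceil n/x_0\rceil+f=(1+o(1))\,n/\alpha .
\]
Let $k\ge k_0$. Maker uses only the first $k_0$ colors, and from now on only
these count as available. Choose powers of two
$m_0\in[n/\lambda^7,2n/\lambda^7)$ and
$\mu_0\in(d/(2\lambda^4),d/\lambda^4]$. Define $J$ so that $m_0/2^J$ is the
largest power of two not exceeding $\max\{1,n/d^5\}$. Then $J\le8\lambda$. For
$0\le j\le J$ put
\begin{gather*}
m_j=m_0/2^j,\qquad \mu_j=\max\{1,\mu_0/2^j\},\qquad
\theta_j=\lambda^8-j\lambda^6,\\
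\beta_j=\lambda^2m_j,\qquad \tau_j=8(J+1-j)\beta_j .
\end{gather*}
Note that $\tau_j\le\lambda^4m_j$ and $\tau_{j+1}+4\beta_j=\tau_j/2$.

Let $e(X,Y)$ be the number of adjacent ordered pairs in $X\times Y$. If $T$
assigns sets of colors to some vertices, let $T^*(v)$ be the union of $T(u)$
over the neighbors $u$ of $v$.

\begin{lemma}\label{l:board}
A.s.\ $B(n,p)$ has the following properties.
\begin{itemize}
\item[(i)] $e(X,Y)\le16p|X||Y|+40L(|X|+|Y|)$ for all vertex sets $X,Y$.
\item[(ii)] Every set of $x\le n/d^4$ vertices spans at most $3x/2$ edges.
\item[(iii)] Let $C_1,\dots,C_f$ be disjoint subsets of one side, each of size
at most $x_0$. Let $T$ assign subsets of $\{1,\dots,f\}$, of total size at
most $n$, to the remaining vertices of that side. Then fewer than $m_0/4$
vertices $v$ of the opposite side have both of these properties:
$|T^*(v)|\le f/2$, and there are fewer than $\lambda^8$ indices
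$i\notin T^*(v)$ such that $v$ has no neighbor in $C_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x=|X|\ge|Y|=y\ge1$, $\nu=2n$ and $t=8pxy+20Lx$. The probability that
$t$ or more edges join $X$ to $Y$ is at most $(epxy/t)^t$. This is at most
$e^{-20Lx}$ if $x\ge\nu/d^2$, and at most $(x/\nu)^{10Lx}$ otherwise. In both
cases it is at most $(x/(e\nu))^{4x}$. There are at most $x(e\nu/x)^{2x}$
pairs $(X,Y)$ with $|Y|\le|X|=x$, and $\sum_xx(x/(e\nu))^{2x}$ tends to $0$.
Each edge is counted at most twice in $e(X,Y)$.

(ii) The expected number of violating $x$-sets is at most
$(2en/x)^x(px)^{3x/2}\le(2e(x/n)^{1/8})^x$. The sum over $x\le n/d^4$ tends to
$0$.

(iii) Fix the sets $C_i$ and the map $T$. The set $T^*(v)$ does not depend on
the edges from $v$ to the sets $C_i$. The vertex $v$ has no neighbor in $C_i$
with probability at least $\lambda^{11}/d$, independently for different $i$.
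So $v$ has both properties with probability at most $e^{-\lambda^9/16}$,
independently for different $v$. The failure probability is therefore at most
$2(f+1)^n(ef)^n2^ne^{-m_0\lambda^9/64}\le2e^{3nL-n\lambda^2/64}$.
\end{proof}

Fix a graph with these properties.

\begin{definition}
A \emph{threat} in a position is a map $T$ that assigns a set of colors to
every uncolored vertex. Its \emph{size} is $\sum_u|T(u)|$ and its
\emph{width} is $\max_u|T(u)|$. It \emph{$j$-hits} an uncolored vertex $v$ if
fewer than $\theta_j$ colors outside $T^*(v)$ are available at $v$. The
position is \emph{$j$-safe} if every threat of size at most $\tau_j$ and width
at most $\mu_j$ $j$-hits fewer than $m_j$ vertices.
\end{definition}

\begin{lemma}\label{l:safe}
Every position is $0$-safe. If $j<J$ and a position is $j$-safe, then there is
a set $D$ of at most $m_j$ uncolored vertices such that no threat of size at
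most $\tau_j/2$ and width at most $\mu_{j+1}$ $(j+1)$-hits $m_{j+1}$ vertices
outside $D$. In the initial position this holds with $D=\emptyset$, for every
$j<J$.
\end{lemma}

\begin{proof}
Let $T$ have size at most $\tau_j$ and width at most $\mu\le\mu_0$, and let
$W$ be a set of at least $m_j/4$ vertices. Apply Lemma~\ref{l:board}(i) to $W$
and each of the sets $\{u:|T(u)|\ge i\}$, $1\le i\le\mu$. This gives
\begin{equation}\label{e:avg}
\frac1{|W|}\sum_{v\in W}|T^*(v)|\le16p\tau_j+40\lambda(4\lambda^4+\mu)<f/2,
\end{equation}
where we used $p\tau_j\le2d/\lambda^3$. In the initial position a hit vertex
has $|T^*(v)|>k_0-\lambda^8\ge f/2$, so the last assertion follows.

In any position, at least $f$ of the $k_0$ colors appear on at most $x_0$
vertices of $V'$. By (\ref{e:avg}) with $j=0$, fewer than $m_0/4$ vertices of
$V$ have $|T^*(v)|>f/2$. By Lemma~\ref{l:board}(iii), applied to these $f$
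colors, fewer than $m_0/4$ other vertices of $V$ are $0$-hit. The same holds
with the sides exchanged, so the position is $0$-safe.

Now let the position be $j$-safe, and suppose first that $\mu_j\ge2$. If some
threat of size at most $\tau_j/2$ and width at most $\mu_{j+1}=\mu_j/2$
$(j+1)$-hits $m_{j+1}$ vertices, let $D$ consist of $m_{j+1}$ of them.
Otherwise let $D=\emptyset$. If a second such threat $(j+1)$-hit $m_{j+1}$
vertices outside $D$, the union of the two threats would contradict
$j$-safety.

Suppose next that $\mu_j=1$. Then $m_j\le m_0/\mu_0$, so $p\tau_j\le4\lambda$.
Let $D$ be the set of vertices $j$-hit by the empty threat, so that
$|D|<m_j$. A vertex outside $D$ that is $(j+1)$-hit by $T$ has
$|T^*(v)|>\lambda^6$. For $\mu=1$ the middle term of (\ref{e:avg}) is less
than $\lambda^6$, so there are fewer than $m_{j+1}$ such vertices.
\end{proof}

For a set $Y$ and $v\in Y$, a neighbor of $v$ is \emph{shared} if it has
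another neighbor in $Y$.

\begin{lemma}\label{l:shared}
If $|Y|\le n/(8d^4)$, then the vertices of $Y$ have on average at most $12$
shared neighbors. Consequently $Y$ can be ordered so that every $v\in Y$ has
at most $12$ neighbors that are adjacent to a vertex preceding $v$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices with at least two neighbors in $Y$. If
$X'\subseteq X$ and $|X'|\le7|Y|$, then Lemma~\ref{l:board}(ii), applied to
$X'\cup Y$ and to $Y$, gives
\[
2|X'|\le e(X',Y)\le\tfrac32|X'|+3|Y| .
\]
Thus $|X'|\le6|Y|$. It follows that $|X|\le6|Y|$ and $e(X,Y)\le12|Y|$. To
order $Y$, put last a vertex with at most $12$ shared neighbors, and repeat on
the rest.
\end{proof}

\subsection{The strategy}

A \emph{round} is a move of Maker followed by a move of Breaker.
\emph{Position $t$} is the position after $t$ rounds. For each $j\le J$,
divide the rounds into consecutive \emph{$j$-blocks} of length $\beta_j$. The
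blocks are nested. At the start of every $j$-block with $j<J$, Maker chooses a
new set $D_j$ as in Lemma~\ref{l:safe}.

An uncolored vertex is \emph{critical} if it has fewer than $\theta_J$
available colors. Maker keeps an ordered list $F$ of vertices, initially
empty, and updates it at the start of each turn. He starts with the set $B$ of
critical vertices outside $F$. As long as some uncolored vertex outside
$F\cup B$ has at least $25$ neighbors that are adjacent to $F\cup B$, he adds
one such vertex to $B$. He then orders $B$ by Lemma~\ref{l:shared} and appends
it to $F$. The \emph{parent} of a vertex is its first neighbor in $F$, if it
has one.

If all vertices of $F$ are now colored, Maker empties $F$ and makes a
\emph{regular move}. He colors an uncolored vertex of $D_j$, for the largest
$j$ for which there is one. If there is no such $j$, he colors any vertex.

Otherwise he makes an \emph{urgent move}. He visits the parent of Breaker's
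last vertex, if that parent exists and is uncolored. If not, he visits any
uncolored vertex of $F$. A \emph{visit} to $v$ goes as follows.
\begin{itemize}
\item If $v$ has been visited before, he colors $v$.
\item If not, and $v$ has an uncolored parent, he goes on to visit the parent.
\item In the remaining case he colors $v$.
\end{itemize}
So an urgent move colors exactly one vertex of $F$. In all cases Maker uses
any available color.

\begin{theorem}\label{t:maker}
A.s.\ Maker wins on $B(n,p)$ for every $k\ge k_0$.
\end{theorem}

\begin{proof}
We show by induction on $t$ that position $t$ is $j$-safe for all $j\le J$.
For $t=0$ this follows from Lemma~\ref{l:safe}. Assume that it holds up to
position $t$. We check that Maker can follow his strategy in the next round,
that he has not lost, and that position $t+1$ is again $j$-safe for all $j$.

\medskip\noindent
\emph{The list is short.} The moves of $4\beta_J$ consecutive rounds form a
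threat of width $1$ and size at most $\tau_J$ in the position where they
start. So, up to position $t$, fewer than $m_J$ vertices are critical at some
time in any such interval. If $m_J=1$, the list therefore stays empty. Let
$m_J>1$, so that $m_J\le n/d^5$.

Call a maximal run of urgent moves a \emph{period}, and consider its first
$\beta_J$ rounds. Vertices join $F\cup B$ either because they are critical or
by the rule on $25$ neighbors. There are always fewer of the second kind than
of the first. Indeed, when the two numbers first became equal, say to $a<m_J$,
we would have a set of $2a$ vertices with at least $25/2$ shared neighbors on
average, contrary to Lemma~\ref{l:shared}. Hence $|F\cup B|<2m_J$, and $B$ can
be ordered. Also the period lasts fewer than $2m_J\le\beta_J$ rounds.

The periods that meet a given $J$-block thus lie in an interval of $3\beta_J$
rounds. Together they involve fewer than $m_J$ critical vertices, each in only
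one period. So the block contains fewer than $2m_J$ urgent moves.

\medskip\noindent
\emph{No vertex runs out of colors.} An uncolored vertex outside $F$ has at
least $\theta_J$ available colors. Let $v\in F$ be uncolored in position $t$.
It was not critical one round before it joined $F$, so it had at least
$\theta_J-2$ available colors when it joined.

At most $36$ neighbors of $v$ have a parent other than $v$. At most $24$ of
them are adjacent to the list as it was before $v$ joined, and at most $12$
are adjacent to an earlier vertex of the same set $B$.

Now let $u$ have parent $v$ and be colored after $v$ joined $F$. If Breaker
colored $u$, then Maker's next move starts with a visit to $v$. If Maker
colored $u$, then his first visit to $u$ was followed by a visit to $v$.
(Otherwise $u$ had no parent at that time and was colored at once, before $v$
joined.) Different vertices $u$ give different visits, and $v$ has been
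visited at most once. Allowing for Breaker's last move, there are at most two
such $u$.

So every uncolored vertex has at least $\theta_J-40\ge2$ available colors.
Maker can make his move, and it leaves every uncolored vertex with an
available color.

\medskip\noindent
\emph{The sets $D_j$ are colored in time.} Consider a $j$-block, $j<J$, that
is complete by position $t+1$. Suppose that its set $D_j$ is not fully colored
at its end. Then each move of Maker in the block was urgent or colored a
vertex of some $D_i$ with $i\ge j$. The number of such moves is at most
\[
2m_J\frac{\beta_j}{\beta_J}+\sum_{i=j}^{J-1}m_i\frac{\beta_j}{\beta_i}
\le\frac{(J+2)\beta_j}{\lambda^2}<\beta_j,
\]
which is a contradiction.

\medskip\noindent
\emph{Position $t+1$ is safe.} It is $0$-safe by Lemma~\ref{l:safe}. For
$j<J$, let $s$ be the position at which the last complete $j$-block started,
and let $D$ be the set $D_j$ of that block. If there is no complete block, let
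$s=0$ and $D=\emptyset$. In position $t+1$ all of $D$ is colored, and fewer
than $4\beta_j$ moves have been made since position $s$.

Let $T$ be a threat in position $t+1$ of size at most $\tau_{j+1}$ and width
at most $\mu_{j+1}$. Together with these moves it forms a threat in position
$s$, of size at most $\tau_j/2$ and width at most $\mu_{j+1}$. The new threat
$(j+1)$-hits every vertex that $T$ does, and these vertices lie outside $D$.
By the choice of $D$ there are fewer than $m_{j+1}$ of them. So position $t+1$
is $(j+1)$-safe.

This completes the induction. No vertex ever runs out of colors, so Maker
wins.
\end{proof}

Theorem~\ref{t:breaker}, applied with $\eps/2$, and Theorem~\ref{t:maker} give
parts (i) and (ii) of Theorem~\ref{t:main}.

\section{Open questions}\label{s:open}

\paragraph{The constant.}
Our bounds differ by a factor of two. Breaker needs about $k\alpha$ moves in
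$V'$, and his strategy allows Maker to use up equally many vertices there. To
avoid this loss, Breaker would presumably have to exhaust every color on both
sides at nearly the same time.

\begin{problem}
Is $\chi_g(B(n,p))=(1+o(1))\,n/\log_b np$ a.s.\ whenever $np\to\infty$ and
$p\le1-\eta$?
\end{problem}

\paragraph{Pseudorandom boards.}
Lemma~\ref{l:fan} concerns sets of about $\log_b np$ vertices, and its proof
uses the independence of the edges. We do not know whether a spectral
assumption could replace it.

\begin{problem}
Let $G$ be a $d$-regular bipartite graph whose eigenvalues other than $\pm d$
are $O(\sqrt d)$ in absolute value, and whose sides have at least $2d$
vertices. Must $\chi_g(G)=\Omega(d/\log d)$?
\end{problem}

\end{document}
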